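# Involution modules and Frobenius–Schur indicators of 2-blocks with one simple module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a real 2-block with one simple module and arbitrary defect groups. We compute, from the defect couple of $B$, the multiplicity of the simple module in the permutation module on each class of involutions. For nilpotent blocks we determine these modules and all Frobenius–Schur indicators. This proves three conjectures of Sambale and extends results of Murray on dihedral defect groups.

## 1. Introduction

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic 0 whose residue field $k$ is algebraically closed of characteristic 2. We write $\epsilon$ for the Frobenius–Schur indicator, extended linearly.

Let $B$ be a real 2-block of a finite group $G$, and let $x$ lie in a real defect class of $B$. Let $E$ be a Sylow 2-subgroup of $\{g\in G:x^g=x^{\pm1}\}$ and put $D=C_E(x)$. Then $D$ is a defect group, and the *defect couple* $(D,E)$ is unique up to conjugacy [G2, M1]. Put
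$$E^-=E\setminus D\ \text{ if $B$ is not principal},\qquad E^-=D\ \text{ if $B$ is principal}.$$

### Previous results

Murray determined the indicators and the components of the involution module of $B$ when $D$ is cyclic or Klein four [M2], or dihedral [M3]. Sambale [S2] decided which cases of the dihedral table occur.

For arbitrary $D$ and a class $\mathcal C$ of involutions, Murray [M3, Theorem 3.2] showed that the $B$-part of $k\mathcal C$ is nonzero exactly when $\mathcal C$ meets $E^-$. Its components have vertices inside the groups $C_D(x)$, $x\in\mathcal C\cap E^-$, and the maximal such groups occur as vertices.

Sambale made three conjectures for non-principal $B$. In the last two, $B$ has a unique projective indecomposable character $\Phi$.

* [S1, Conjecture B]. If $B$ is nilpotent, its indicators are as in Theorem B(ii) below.
* [S1, Conjecture C]. $\epsilon(\Phi)=|\{x\in E^-:x^2=1\}|$.
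* [S2, Conjecture 5]. $[\Phi_{C_G(x)},1]=|x^G\cap E^-|$ for every involution $x\in G$.

He showed that each conjecture implies the one before it. He proved the first two for nilpotent blocks with abelian defect groups and for nilpotent blocks of solvable groups. The first is left open in [S2] even for $D=Q_8$ and $E=D\times C_2$. I know of no later progress on them.

Blocks with one simple module were recently shown to be Morita equivalent to blocks of solvable groups [ZZ]. This does not decide the conjectures, since indicators and defect couples are not Morita invariants.

### New results

**Theorem A.** *Let $B$ be a real 2-block of $G$ with defect couple $(D,E)$ and a unique simple module $S$. Let $\Phi$ be its projective indecomposable character. For every $y\in G$ with $y^2\in O_2(G)$,*
$$[\,k[y^G]:S\,]=[\Phi_{C_G(y)},1]=|y^G\cap E^-|.$$
*In particular, $\epsilon(\Phi)=|\{x\in E^-:x^2=1\}|$.*

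**Theorem B.** *Let $B$ be a real nilpotent 2-block of $G$ with defect couple $(D,E)$.*

(i) *There is a Morita equivalence over $k$ between $B$ and $kD$ which, for every class $\mathcal C$ of elements with square 1, sends the $B$-part of $k\mathcal C$ to the conjugation module $k[\mathcal C\cap E^-]$. The indecomposable summands of this $B$-part correspond to the $D$-classes $x^D\subseteq\mathcal C\cap E^-$. The summand for $x$ has vertex $C_D(x)$ and composition length $|D:C_D(x)|$.*

(ii) *There is a height-preserving bijection $\operatorname{Irr}(D)\to\operatorname{Irr}(B)$, $\lambda\mapsto\chi_\lambda$, with*
$$\epsilon(\chi_\lambda)=\frac1{|D|}\sum_{e\in E^-}\lambda(e^2).$$

**Corollary C.** *Let $B$ be any real 2-block, and let $(u,b)$ be a $B$-subsection with $\operatorname{IBr}(b)=\{\varphi\}$. If $b$ is real with defect couple $(D_b,E_b)$, then*
$$\sum_{\chi\in\operatorname{Irr}(B)}\epsilon(\chi)\,d^u_{\chi\varphi}=|\{e\in E_b^-:e^2=u\}|.$$
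*If $b$ is not real, the sum is 0.*

Thus all three conjectures hold. So does the local form of Conjecture 5 suggested after [S2, Proposition 8].

Theorem B extends the nilpotent rows of Murray's main table [M3, Table 2] from dihedral groups to all 2-groups. Corollary C applies to every nontrivial subsection of a block with dihedral defect groups. It gives uniformly the column sums that Murray computes case by case in deriving the other rows.

### Dependence on the classification

A block is *inertial* if it is Morita equivalent to a block with normal defect group through a bimodule with endopermutation source. Nilpotent blocks are inertial [P1]. Besides standard block theory, the proof of Theorem A uses two consequences of the classification of finite simple groups. One is the solvability of the outer automorphism groups of simple groups. The other comes from a 2026 preprint.

**Theorem JZZ** ([JZZ, Theorem 1.1 and Proposition 1.2]). *Let $c$ be a block of a quasisimple group $X$. If $\operatorname{Aut}(X)_c$ is transitive on $\operatorname{IBr}(c)$, then $c$ has abelian defect groups and is inertial.*

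Neither result is needed for Theorem B, for Theorem A when $G$ is solvable, or for Theorem A when $B$ is inertial and $y^2=1$.

### Conventions

From now on a block is identified with its idempotent $b=\sum b_gg\in\mathcal OG$, and the same letter denotes its image in $kG$. The support $\operatorname{supp}(b)$ is taken in $kG$. We write $a\mapsto a^\circ$ for the linear extension of $g\mapsto g^{-1}$.

Suppose $b$ has defect group $D$ and covers a $G$-stable block $c$ of $K\trianglelefteq G$. We use these standard facts [A, §15; N, Chapter 9].

* **(F1)** $D\cap K$ is a defect group of $c$, and every simple $c$-module lies under a simple $b$-module.
* **(F2)** If $G/K$ is a 2-group, or if $C_G(D\cap K)\le K$, then $b=c$.
* **(F3)** If $b=c$, then $DK/K$ is a Sylow 2-subgroup of $G/K$.

## 2. Graded groups

The induction needs a more flexible notion of reality. A *graded group* is a pair $(H,G)$ of finite groups with $|H:G|=2$. Elements of $H\setminus G$ are called *outer*. The group $H$ acts on $G$ by
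$$h*g=hgh^{-1}\quad(h\in G),\qquad h*g=hg^{-1}h^{-1}\quad(h\text{ outer}).$$

If $K\trianglelefteq H$ and $K\le G$, then $H$ acts on $\mathcal OK$ by automorphisms and anti-automorphisms. It therefore permutes the blocks of $K$. It also permutes the isomorphism classes of $kK$-modules, with an outer $h$ sending $U$ to the dual of ${}^hU$. A block or module is *real* if $H$ fixes it.

**Lemma 2.1.** *Let $b$ be a real block of $G$. There is a 2-subgroup $E\le H$, unique up to $G$-conjugacy, such that for every 2-subgroup $R\le H$:*

(a) *$R$ fixes an element of $\operatorname{supp}(b)$ under $*$ if and only if $R\le_HE$;*

(b) *$b\in\operatorname{Tr}_R^H((kG)^R)$ if and only if $E\le_HR$.*

*Moreover $E\not\le G$, and $D=E\cap G$ is a defect group of $b$.*

*Proof.* The space $I_R=\operatorname{Tr}_R^H((kG)^R)$ is an ideal of the algebra $(kG)^H\subseteq Z(kG)$. It is spanned by the sums of those $H$-orbits whose point stabilizers have a Sylow 2-subgroup conjugate into $R$.

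For $x\in\operatorname{supp}(b)$ let $R_x$ be a Sylow 2-subgroup of its stabilizer. Then $b\in\sum_xI_{R_x}$. By Rosenberg's lemma, $b\in I_{R_x}$ for one $x$. The group $E=R_x$ satisfies (a) and (b), so it is unique up to $H$-conjugacy. Applying (a) to subgroups of $G$ shows that $D$ is a defect group.

If $E\le G$, then $b=z+h*z$ with $z\in Z(kG)$ and $h$ outer. The central character of $b$ is $H$-invariant, and applying it gives $1=0$. So $H=GE$, and $E$ is unique up to $G$-conjugacy. ∎

We call $E$ an *extended defect group* of $b$. Any subgroup of order $2|D|$ that satisfies the condition on the left of (a) or of (b) is an extended defect group.

Write $f(y,X)$ for the proportion of points of a set $X$ that are fixed by $y$. For outer $y$ define
$$\delta_G(y)=\frac{\dim b\,k[y^G]}{|y^G|}=\sum_{g\in C_G(y)}b_g,\qquad p_G(y)=\frac{|y^G\cap E|}{|y^G|}=f(y,H/E).$$
The second expression for $\delta_G$ comes from the trace of $b$ on $\mathcal O[y^G]$, and it holds for non-real blocks too. Let $s_G$ be the sum of the dimensions of the real simple $b$-modules.

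**Theorem 2.2.** *Let $(H,G)$ be a graded group, and let $b$ be a real block of $G$ with one simple module. Then for every outer involution $t$,*
$$\delta_G(t)=s_G\,p_G(t),\qquad\text{that is,}\qquad \dim b\,k[t^G]=s_G\,|t^G\cap E|.\tag{$\star$}$$

The proof is in Section 6. We first record how these quantities behave with respect to normal subgroups.

Suppose that $K\trianglelefteq H$, that $K\le G$, and that $c$ is an $H$-fixed block of $K$. For an outer involution $t$, let $\delta_K(t)$, $p_K(t)$ and $s_K(t)$ be the above quantities for $c$ in the graded group $(K\langle t\rangle,K)$.

**Lemma 2.3.** *Suppose that the real block $b$ covers $c$. If $t\in EK$, then $E\cap K\langle t\rangle$ is an extended defect group of $c$ in $K\langle t\rangle$. For every outer involution $t$,*
$$p_G(t)=p_K(t)\,f(t,H/EK).$$

*Proof.* Suppose $E$ has no fixed point on $\operatorname{supp}(c)$. Then $c$ is a linear combination of traces $\operatorname{Tr}_R^E(x)$ with $R<E$. Hence $b=bc$ is a combination of the traces $\operatorname{Tr}_R^E(bx)$. These have coefficient zero at each $E$-fixed element of $G$, contrary to Lemma 2.1(a).

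So $E$ fixes a point of $\operatorname{supp}(c)$. If $t\in EK$, then $E\cap K\langle t\rangle$ has order $2|D\cap K|$, and the first claim follows from (F1).

The fibre of $H/E\to H/EK$ over a $t$-fixed coset $hEK$ is a transitive $K\langle t\rangle$-set with stabilizer $hEh^{-1}\cap K\langle t\rangle$. By the first claim, $t$ fixes the proportion $p_K(t)$ of this fibre. ∎

**Lemma 2.4.** *Let $b$ be real with one simple module, and let $Q=O_2(G)$. The image $\bar b$ of $b$ is a real block of $G/Q$ with the same simple module and with extended defect group $E/Q$. For every outer $y$ we have $\delta_G(y)=\delta_{G/Q}(yQ)$ and $p_G(y)=p_{G/Q}(yQ)$.*

*Proof.* The central idempotent $\bar b$ has exactly one simple module, so it is a block.

Over $\mathcal O$, the idempotent $b$ is supported on the set of odd-order elements of $C_G(Q)$. This set is stable under conjugation by $H$ and under inversion, and it maps injectively to $G/Q$. So the quotient map preserves the coefficients of $b$. It also preserves whether an element of this set is centralized by $y$, or fixed under $*$ by a given subgroup. The claims follow from the definitions. ∎

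**Theorem 2.2 implies Theorem A.** Take $H=G\times\langle w\rangle$ with $w$ of order 2. Reality then has its usual meaning. If $(D,E)$ is a defect couple as in Section 1, the group $D\cup E^-w$ has order $2|D|$ and fixes an element of a real defect class. It is therefore an extended defect group.

Apply Theorem 2.2 to the image of $yw$ in $H/O_2(G)$ and use Lemma 2.4. This gives $[k[y^G]:S]=|y^G\cap E^-|$. The multiplicity equals $[\Phi_{C_G(y)},1]$ by Frobenius reciprocity. Finally, $\epsilon(\Phi)$ is the multiplicity of $S$ in the permutation module on $\{x\in G:x^2=1\}$, by a lemma of Robinson (see [M3, equation (1)]). ∎

**Theorem A implies Corollary C.** By [S2, Lemma 7], the sum is the multiplicity of $\varphi$ in the conjugation module of $C_G(u)$ on $\{y:y^2=u\}$. If $b$ is real, apply Theorem A to $C_G(u)$ and add over the classes in this set. If $b$ is not real, the sum vanishes by Brauer's formula [M3, Lemma 1.4]. ∎

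## 3. The wreath product

The idea of viewing a real block as a module for $G\wr C_2$ is Murray's [M1, M2]. We combine it with Morita equivalences.

The group $\Gamma=(G\times G)\rtimes\langle\sigma\rangle=G\wr C_2$ acts transitively on $H\setminus G$ by
$$(g,g')x=gxg'^{-1},\qquad \sigma x=x^{-1}.$$
Fix an outer element $t_0$. Its stabilizer is the image of the embedding $\iota:H\to\Gamma$ given by
$$\iota(g)=(g,t_0^{-1}gt_0)\quad(g\in G),\qquad \iota(h)=(ht_0,t_0^{-1}h)\sigma\quad(h\text{ outer}).$$
For $a\in kG$ and $h\in H$ we have $\iota(h)(at_0)=(h*a)t_0$.

For a $k\langle\sigma\rangle$-module $M$ put
$$\mathsf T(M)=M^\sigma/(1+\sigma)M,$$
and let $\alpha\in k$ act on this space as multiplication by $\alpha^2$. If $M$ is a $k\Gamma$-module, then $\mathsf T(M)$ is a $kG$-module on which $a\in kG$ acts as $a\otimes a$. This action is additive in $a$, because $(a\otimes a'+a'\otimes a)m=(1+\sigma)(a\otimes a')m$ for $m\in M^\sigma$.

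For a $\Gamma$-set $X$ we have $\mathsf T(kX)\cong k[X^\sigma]$. In particular $\mathsf T(k[H\setminus G])\cong k\Omega$, where $\Omega$ is the set of outer involutions under conjugation.

For a right $kG$-module $Y$ define
$$Y^{[2]}M=(Y\otimes Y)\otimes_{k[G\times G]}M,\qquad \sigma(y\otimes y'\otimes m)=y'\otimes y\otimes\sigma m .$$
If $Y$ is a $kD$-$kG$-bimodule, this is a module for $D\wr C_2$.

**Lemma 3.1.** *If $Y$ is finitely generated projective over $kG$, then $y\otimes m\mapsto y\otimes y\otimes m$ is an isomorphism*
$$Y\otimes_{kG}\mathsf T(M)\to\mathsf T(Y^{[2]}M),$$
*natural in $Y$ and $M$.*

*Proof.* The map is additive in $y$ by the calculation above. It is clearly balanced and natural. If $Y=(kG)^n$, then $Y^{[2]}M$ is a sum of copies of $M$ indexed by pairs $(i,j)$, and $\sigma$ interchanges the copies $(i,j)$ and $(j,i)$. So the map is bijective for free $Y$, and hence for direct summands of free modules. ∎

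**Lemma 3.2.** (a) *If the block $b$ is not real, then $b\,k\Omega=0$.*

*Now let $b$ be real with extended defect group $E$. Put $M=b\,k[H\setminus G]$, a direct summand of $k[H\setminus G]$ as a $k\Gamma$-module. Put $\hat E=\iota(E)$ and $J=J(kG)$.*

(b) *We have $JM=MJ$, and $\mathsf T(M/JM)$ is the direct sum of the real simple $b$-modules.*

(c) *Let $q:k[\Gamma/\hat E]\to k[H\setminus G]$ send $\gamma\hat E$ to $\gamma t_0$. Then $bq:k[\Gamma/\hat E]\to M$ is a split epimorphism.*

*Proof.* (a) For outer $x$ we have $(b\otimes b)x=bxb^\circ=b(x*b)x=0$.

(b) The first claim holds because conjugation by $t_0$ preserves $J$. As a $G\times G$-module, $M/JM$ is the direct sum of the modules $S\otimes(t_0*S)$, over the simple $b$-modules $S$. The element $\sigma$ interchanges in pairs the summands for non-real $S$. For real $S$, Schur's lemma shows that $\sigma$ acts on $S\otimes S$ as a scalar multiple of the flip. The scalar has square 1, so it is 1. Finally $s\mapsto s\otimes s$ gives $S\cong\mathsf T(S\otimes S)$.

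(c) Inversion commutes with $*$, so $b^\circ=\operatorname{Tr}_E^H(a)$ for some $a\in(kG)^E$. Let $\rho:k[\Gamma/\hat E]\to k[H\setminus G]$ be the homomorphism with $\rho(\hat E)=at_0$. Take transposes with respect to the permutation bases. Then $\rho q^{\mathrm T}(t_0)=b^\circ t_0$, so $\rho q^{\mathrm T}$ is left multiplication by $b^\circ$. Hence $q\rho^{\mathrm T}$ is left multiplication by $b$. ∎

## 4. Inertial blocks

Let $b$ be a real inertial block of $G$, with extended defect group $E$ and $D=E\cap G$. There are an algebra $A\supseteq kD$ and an $A$-$kGb$-bimodule $Y$, inducing a Morita equivalence, such that:

* **(I1)** $A$ is a free left $kD$-module and $J(A)=J(kD)A$.
* **(I2)** As a $kD$-$kG$-bimodule, $Y$ is a direct summand of $Y_1=V\otimes kG$ for some $kD$-module $V$. Here $d(v\otimes x)g=dv\otimes dxg$.

To see this, let $X$ be a Morita bimodule with endopermutation source between $kGb$ and a block algebra $C$ with normal defect group. A vertex of $X$ projects isomorphically onto defect groups of both blocks [P2; L, Theorem 9.11.2], so we may identify these with $D$. The algebra $C/J(kD)C$ is semisimple.

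Take a source idempotent $j\in C^D$, and put $A=jCj$ and $Y=jX$. Then (I1) holds. The $kD$-$kG$-bimodule $Y$ has the local endomorphism ring $A^D$. Mackey's formula therefore gives (I2), after changing the identification of the defect groups by an automorphism.

If $b$ is nilpotent, Puig's theorem [P1] allows us to take $A=kD$, with $Y$ and $V$ defined over $\mathcal O$.

**Proposition 4.1.** *Put $n=\sum_S\dim(Y\otimes_{kG}S)$, where $S$ runs over the real simple $b$-modules. There are $N_G(D)$-conjugates $E_1,\dots,E_n$ of $E$ such that, for every $G$-class $\mathcal C\subseteq\Omega$,*
$$Y\otimes_{kG}k\mathcal C\cong\bigoplus_{i=1}^nk[\mathcal C\cap E_i]\qquad\text{as $kD$-modules}.$$

*Proof.* Put $\Lambda=D\wr C_2\le\Gamma$ and $M'=Y^{[2]}M$. By Lemma 3.1, $\mathsf T(M')\cong Y\otimes_{kG}k\Omega$. By (I2) and Lemma 3.2(c) there is a split epimorphism of $k\Lambda$-modules
$$\pi:\ Y_1^{[2]}k[\Gamma/\hat E]=V\otimes V\otimes k[\Gamma/\hat E]\longrightarrow M'.$$

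*Step 1: a decomposition that respects the classes.* Say that a $\sigma$-fixed point $\xi\in\Gamma/\hat E$ has *type* $\mathcal C$ if $q(\xi)\in\mathcal C$. By naturality in Lemma 3.1, $\mathsf T(\pi)$ then maps $\mathsf T(V\otimes V\otimes\xi)$ into $Y\otimes_{kG}k\mathcal C$.

Split $\Gamma/\hat E$ into $\Lambda$-orbits. For each orbit choose a point, with stabilizer $R=\Lambda\cap\gamma\hat E\gamma^{-1}$, and split $V\otimes V$ into indecomposable $kR$-modules $W$. This writes the domain of $\pi$ as a direct sum of modules $\operatorname{Ind}_R^\Lambda W$, which are indecomposable by Green's theorem.

By the Krull–Schmidt exchange property, $\pi$ maps the sum of some subfamily $\mathcal U$ of these modules isomorphically onto $M'$. For $U\in\mathcal U$, the space $\mathsf T(U)$ is a direct sum of terms indexed by the $\sigma$-fixed points of the corresponding orbit. Let $\mathsf T(U)_{\mathcal C}$ be the sum of the terms of type $\mathcal C$. The induced isomorphism $\bigoplus_U\mathsf T(U)\to\mathsf T(M')$ respects types, so
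$$Y\otimes_{kG}k\mathcal C\cong\bigoplus_{U\in\mathcal U}\mathsf T(U)_{\mathcal C}.\tag{1}$$

*Step 2: the members of $\mathcal U$.* Since $Y$ is a Morita bimodule, (I1) gives $J(kD)Y=J(A)Y=YJ$. Hence the module of $(D\times1)$-coinvariants of $M'$ is $Y^{[2]}(M/JM)$. As $JM=MJ$, the group $1\times D$ acts trivially on it.

Let $U=\operatorname{Ind}_R^\Lambda W\in\mathcal U$ and $R_0=R\cap(D\times D)$. Both projections $R_0\to D$ are injective. The restriction of $U$ to $D\times D$ has the summand $\operatorname{Ind}_{R_0}^{D\times D}W$. The $(D\times1)$-coinvariants of this summand form the module $\operatorname{Ind}_{\mathrm{pr}_2(R_0)}^DW$, on which $D$ must act trivially. It follows that $|R_0|=|D|$ and that $R_0$ acts trivially on $W$.

Since $|R:R_0|\le2$, there are two possibilities.

1. $U\cong\operatorname{Ind}_{R_0}^\Lambda k$. Then $\mathsf T(U)=0$.
2. $R=\gamma\hat E\gamma^{-1}$ and $U\cong k[\Lambda/R]$.

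The $(D\times D)$-coinvariants of $U$ are $k\langle\sigma\rangle$ in the first case and $k$ in the second. So the number of $U$ of the second kind is $\dim\mathsf T(Y^{[2]}(M/JM))$. By Lemmas 3.1 and 3.2(b), this is $n$.

*Step 3: the fixed points.* Let $U$ be of the second kind. Since $\hat E\not\le G\times G$, we may take $\gamma=(g,g')\in G\times G$. Then $g\in N_G(D)$.

We have $C_\Lambda(\sigma)=\Delta D\times\langle\sigma\rangle$, where $\Delta D$ is the diagonal subgroup. All involutions of $\Lambda$ outside $D\times D$ are conjugate to $\sigma$. Hence $xR\mapsto x^{-1}\sigma x$ induces a bijection from the $\Delta D$-orbits on $(\Lambda/R)^\sigma$ to the $R$-classes of involutions in $R\setminus R_0$. These correspond to the $D$-classes of outer involutions $e\in E$.

Given such an $e$, write $\gamma\iota(e)\gamma^{-1}=(d,d^{-1})\sigma$. This equals $x^{-1}\sigma x$ for $x=(1,d)$. The stabilizer of $xR$ in $\Delta D\cong D$ is $gC_D(e)g^{-1}$.

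To find the type of this point, write $x\gamma=(g,g'')$. The equation $(x\gamma)^{-1}\sigma(x\gamma)=\iota(e)$ gives $g''=get_0$. Therefore
$$q(x\gamma\hat E)=gt_0g''^{-1}=geg^{-1},$$
and the type is $e^G$. It follows that $\mathsf T(U)_{\mathcal C}\cong k[\mathcal C\cap gEg^{-1}]$ for every $\mathcal C$. Now use (1). ∎

**Corollary 4.2.** *If $b$ is real and inertial, and $\operatorname{Aut}(G)_b$ is transitive on the simple $b$-modules, then $(\star)$ holds for $b$.*

*Proof.* Put $a_S=\dim(Y\otimes_{kG}S)$. By (I1), the projective cover of the simple $A$-module $Y\otimes_{kG}S$ has dimension $|D|a_S$. So $(a_S)$ is a positive eigenvector of the Cartan matrix of $b$. By transitivity, so is $(1,\dots,1)$.

The Cartan matrix of a block is non-negative and irreducible. By the Perron–Frobenius theorem, $a_S$ is independent of $S$. So is $\dim S$. Hence $Y\otimes_{kG}-$ multiplies the dimensions of all $b$-modules by one constant, and $(\star)$ follows by taking dimensions in Proposition 4.1. ∎

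### Proof of Theorem B

Take $H=G\times\langle w\rangle$ and $A=kD$. In this proof $(D,E)$ is the defect couple of Section 1, and $\hat E=\iota(D\cup E^-w)$. In each of (i) and (ii) we may replace $E$ by an $N_G(D)$-conjugate.

(i) Here $n=1$, so Proposition 4.1 gives the first claim. The transitive permutation modules $k[D/Q]$ are indecomposable of length $|D:Q|$.

Suppose the $B$-module $U$ corresponds to $k[D/Q]$. By the dual of (I2), $U$ is a summand of $\operatorname{Ind}_D^G(V^*\otimes k[D/Q])$, so it is relatively $Q$-projective. By (I2), $k[D/Q]$ is a summand of $V\otimes\operatorname{Res}_DU$, so a vertex of $U$ has order at least $|Q|$. Thus $Q$ is a vertex of $U$.

(ii) Form $M$ and $M'=Y^{[2]}M$ over $\mathcal O$. By Lemma 3.2(c) and the unique lifting of trivial source modules, $M$ is a summand of $\mathcal O[\Gamma/\hat E]$. So $M'$ is a summand of $V\otimes V\otimes\mathcal O[\Gamma/\hat E]$.

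The Morita equivalence identifies the second factor of $M'$ with $\mathcal OD$ as well, and $M'$ has rank $\sum_{\lambda\in\operatorname{Irr}(D)}\lambda(1)^2=|D|$. By Green's theorem, each indecomposable summand of $M'$ has the form $\operatorname{Ind}_R^\Lambda W$ with $R=\Lambda\cap\gamma\hat E\gamma^{-1}$, and $|\Lambda:R|\ge|D|$. Hence
$$M'\cong\operatorname{Ind}_R^\Lambda\omega,\qquad R=\gamma\hat E\gamma^{-1},$$
for a linear character $\omega$ of $R$.

Take $\gamma=(g,g')$ and replace $E$ by $gEg^{-1}$. The elements of $R\setminus(D\times D)$ can then be listed as $r_e=(a_e,a'_e)\sigma$ for $e\in E^-$, with $a_ea'_e=e^2$.

Let $\psi_\lambda\in\operatorname{Irr}(B)$ correspond to $\lambda\in\operatorname{Irr}(D)$ under the Morita equivalence. This bijection preserves heights. The character $\lambda\times\lambda$ has two extensions $\lambda^\pm$ to $\Lambda$, with $\lambda^\pm((a,a')\sigma)=\pm\lambda(aa')$.

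The character $\psi\times\psi$ occurs in $M$ only when $\psi$ is real, and then it occurs once. In that case $\sigma$ has trace $\epsilon(\psi)\psi(1)$ on this constituent, so it acts as $\epsilon(\psi)$ times the flip. By Frobenius reciprocity,
$$\epsilon(\psi_\lambda)=[\lambda^+-\lambda^-,\operatorname{Ind}_R^\Lambda\omega]=\frac1{|D|}\sum_{e\in E^-}\overline{\omega(r_e)}\,\lambda(e^2).$$

As in [S1, Theorem 14], we normalize using Gow's theorem [G1, Theorem 5.1]: a real 2-block has a character of height zero with indicator $+1$. This character is $\psi_\mu$ for a linear $\mu$. An average of roots of unity equals 1 only if every term does, so $\omega(r_e)=\mu(e^2)$ for all $e\in E^-$. Now put $\chi_\lambda=\psi_{\mu\lambda}$. ∎

## 5. Clifford theory for graded groups

We need a graded form of the central extension used in Fong's reduction. Let $K\trianglelefteq H$ with $K\le G$. Let $V$ be an $H$-fixed simple $kK$-module, given by $\rho:K\to GL_d(k)$. Let $\tau$ be the transpose-inverse map, and form $GL_d(k)\rtimes\langle\tau\rangle$.

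Let $\mathcal H$ be the group of pairs $(h,x)\in H\times(GL_d(k)\rtimes\langle\tau\rangle)$ such that
$$h\in G\iff x\in GL_d(k),\qquad x\rho(y)x^{-1}=\rho(hyh^{-1})\quad\text{for all }y\in K.$$
Since $V$ is $H$-fixed, $\mathcal H$ maps onto $H$. The kernel is $k^\times$. It is centralized by the elements over $G$ and inverted by the others. The map $y\mapsto(y,\rho(y))$ embeds $K$ as a normal subgroup of $\mathcal H$.

Let $Z\le k^\times$ be the group of $|H:K|$-th roots of unity. It has odd order. The group $k^\times$ is divisible, and $|H:K|$ annihilates $H^2(H/K,k^\times)$. So the class of the extension $\mathcal H/K$ comes from $H^2(H/K,Z)$. Hence there is a subgroup $\tilde H\le\mathcal H/K$ which maps onto $H/K$ with kernel $Z$.

Let $\tilde G\le\tilde H$ be the preimage of $G/K$, and let $G^\sharp$ be the preimage of $\tilde G$ in $\mathcal H$. Let $\eta\in kZ$ be the idempotent of the character $z\mapsto z^{-1}$. The following properties hold.

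* **(C1)** $(\tilde H,\tilde G)$ is a graded group. The subgroup $Z$ is central in $\tilde G$ and is inverted by outer elements. So $\eta$ is fixed by $\tilde H$. Also, the preimage of an outer involution of $H/K$ is a single $Z$-class of $|Z|$ involutions.
* **(C2)** The second coordinate extends $V$ to a $kG^\sharp$-module. Conjugation by any element over an outer element of $\tilde H$ sends this module to its dual.
* **(C3)** By Clifford theory, $U\mapsto V\otimes U$ is an equivalence from $k\tilde G\eta$-modules to those $kG$-modules whose restriction to $K$ is a sum of copies of $V$. The same holds for subgroups between $K$ and $G$, compatibly with induction.

## 6. Proof of Theorem 2.2

Put $Z_0=O_{2'}(Z(G))$. We use induction on $|G:Z_0|$. Let $S$ be the simple $b$-module, so that $s_G=\dim S$. By Lemma 2.4 we may assume that $O_2(G)=1$.

### Step 1. We may assume that $b$ covers only one block of each $K\trianglelefteq H$ with $K\le G$.

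Let $c$ be a block of $K$ covered by $b$. Let $H_1$ be its stabilizer under $*$, and suppose that $G_1=G\cap H_1$ is proper in $G$. The blocks covered by $b$ form an $H$-stable set on which $G$ is transitive. So $H=GH_1$, and $(H_1,G_1)$ is a graded group.

The Fong–Reynolds correspondent $b_1=bc$ is a real block of $G_1$ with one simple module $S_1$, and $\dim S=|G:G_1|\dim S_1$. The blocks $b$ and $b_1$ have the same defect, and $b=\operatorname{Tr}_{H_1}^H(b_1)$. By Lemma 2.1(b), an extended defect group $E$ of $b_1$ is also one of $b$.

Let $\mathcal C=t^G$. If $x\in\mathcal C\setminus H_1$, then $c\,k[x^K]=0$ by Lemma 3.2(a) applied to $K\langle x\rangle$. Since $Z_0\le G_1<G$, induction gives
$$\dim b\,k\mathcal C=|G:G_1|\dim b_1k[\mathcal C\cap H_1]=|G:G_1|\dim S_1\cdot|\mathcal C\cap E|.$$
This is $(\star)$, and Step 1 is complete.

From now on, write $c_K$ for the unique block of $K$ covered by $b$, and $\Theta_K$ for its set of simple modules. The block $c_K$ is $H$-fixed. By (F1) and Clifford's theorem, $G$ is transitive on $\Theta_K$.

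We claim that **$|\Theta_K|$ is odd**. Let $L/K$ be a Sylow 2-subgroup of $G/K$, and let $P$ be a defect group of $c_K$. By (F1)–(F3), $c_K$ is a block of $L$ with defect groups of order $|P||L:K|$. A simple module of height zero in this block has dimension with 2-part $|K:P|_2$. Each constituent of its restriction to $K$ has dimension divisible by $|K:P|_2$. These constituents form an $L$-orbit, whose size is a power of 2 and hence is 1. So $L$ fixes a member of $\Theta_K$, and the claim follows.

### Step 2. We may assume that $c_K$ has positive defect whenever $Z_0<K$.

Suppose that $Z_0<K$ and that $c=c_K$ has defect zero. Apply Section 5 to its simple module $V$. For $(g,x)\in G^\sharp$ with image $\tilde g\in\tilde G$, the rule $gc\mapsto x\otimes\tilde g\eta$ defines an isomorphism of $G/K$-graded algebras
$$kGc\cong\operatorname{End}_k(V)\otimes k\tilde G\eta.$$
It sends $b$ to $1\otimes\tilde b$, where $\tilde b$ is a block with one simple module $\tilde S$, and $S=V\otimes\tilde S$. By (C2) and (C3), $\tilde b$ is real. The blocks $b$ and $\tilde b$ have the same Cartan invariant, and hence the same defect.

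We have $E\cap K=1$ by (F1). Choose a 2-subgroup $\tilde E\le\tilde H$ which maps isomorphically onto $EK/K$. Let $g\in\operatorname{supp}(b)$ be fixed by $E$. The coset $\tilde gZ$ lies in $\operatorname{supp}(\tilde b)$, is stable under $\tilde E$, and has odd size. So $\tilde E$ fixes one of its elements. Therefore $\tilde E$ is an extended defect group of $\tilde b$.

Call an outer involution $x\in H$ *good* if $\langle x\rangle$ is an extended defect group of $c$ in $K\langle x\rangle$. We have three facts.

* Goodness is invariant under $G$-conjugation, and good involutions in the same coset of $K$ are $K$-conjugate (Lemma 2.1).
* Every outer involution in $E$ is good (Lemma 2.3).
* As a $kK$-module, $c\,k[x^K]$ is isomorphic to $V$ if $x$ is good, and is zero otherwise (Corollary 4.2).

If $t$ is not good, both sides of $(\star)$ therefore vanish. So let $t$ be good, and let $\tilde t\in\tilde H$ lie over $tK$. An outer involution $e\in E$ is $G$-conjugate to $t$ exactly when $eK$ is $G$-conjugate to $tK$. By (C1),
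$$|t^G\cap E|=|\tilde t^{\tilde G}\cap\tilde E|.\tag{2}$$

By the first fact, the stabilizer in $G$ of the coset $tK$ is $G_t=KC_G(t)$. By (C1), the preimage of $G_t/K$ in $\tilde G$ is $\tilde G_t=Z\times C_{\tilde G}(\tilde t)$. By (C3), the $kG_t$-module $c\,k[t^K]$ is $V\otimes\mu$ for a one-dimensional $k\tilde G_t\eta$-module $\mu$.

Conjugation by $t$ carries $c\,k[t^K]$ to $c^\circ k[t^K]$, which is its dual. By (C2) and (C3), $\tilde t$ therefore conjugates $\mu$ to $\mu^{-1}$. As $k$ has characteristic 2, $\mu$ is trivial on $C_{\tilde G}(\tilde t)$. Hence
$$c\,k[t^G]\cong\operatorname{Ind}_{G_t}^G(V\otimes\mu)\cong V\otimes\operatorname{Ind}_{\tilde G_t}^{\tilde G}\mu\cong V\otimes\eta\,k[\tilde t^{\tilde G}].$$

Since $|\tilde G:Z|=|G:K|<|G:Z_0|$, induction applies to $\tilde b$. It gives
$$\dim b\,k[t^G]=\dim V\cdot\dim\tilde S\cdot|\tilde t^{\tilde G}\cap\tilde E|.$$
By (2), this is $(\star)$.

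### Step 3. The generalized Fitting subgroup

For $K\trianglelefteq H$ with $K\le G$, let $(\star_K)$ be the statement
$$\delta_K(t)=s_K(t)\,p_K(t)\quad\text{for all outer involutions }t\in H.$$
We must prove $(\star_G)$. We begin with $F=F^*(G)$.

By Step 2, $O_{2'}(G)=Z_0$. Since $O_2(G)=1$, the Fitting subgroup of $G$ is $Z_0$. If $G$ has no components, then $G=C_G(F)\le F=Z_0$, and Corollary 4.2 applies. The preceding reductions preserve solvability, so the proof for solvable groups ends here.

Otherwise $F=Z_0X_1\cdots X_r$, where the components $X_i$ have centres of odd order. So $F$ is a quotient of $Z_0\times X_1\times\dots\times X_r$ by a central subgroup of odd order. Accordingly $c_F$ is identified with the tensor product of a block of $Z_0$ and blocks $c_i$ of $X_i$, and $\Theta_F$ is identified with $\prod_i\operatorname{IBr}(c_i)$.

Let $\alpha,\beta\in\operatorname{IBr}(c_i)$. Take two tuples in $\Theta_F$ which have $i$-th entries $\alpha$ and $\beta$ and agree elsewhere. They are $G$-conjugate. So they have equally many entries $(X_j,\theta_j)$ that are $G$-conjugate to $(X_i,\alpha)$. It follows that $(X_i,\beta)$ is $G$-conjugate to $(X_i,\alpha)$. Thus $\operatorname{Aut}(X_i)_{c_i}$ is transitive on $\operatorname{IBr}(c_i)$; compare [JZZ, Lemma 2.5].

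By Theorem JZZ, each $c_i$ is inertial. Taking the tensor product of the Morita bimodules shows that $c_F$ is inertial. As $G$ is transitive on $\Theta_F$, Corollary 4.2 gives $(\star_F)$.

Let $P=D\cap F$ and $N=FC_G(P)$. The group $H$ permutes the defect groups of $c_F$, so $N\trianglelefteq H$ by the Frattini argument. Since $C_G(D\cap N)\le C_G(P)\le N$, (F2) gives
$$b=c_N.\tag{3}$$

The product of $Z_0$ and those $X_i$ for which $c_i$ has defect zero is normal in $H$, and the block of it covered by $b$ has defect zero. By Step 2 there is no such $X_i$. So each $P\cap X_i$ is nontrivial, and hence is not central in $X_i$.

It follows that $C_G(P)$ normalizes every $X_i$. As $C_G(F)\le F$ and $Z_0$ is central, $N/F$ embeds in $\prod_i\operatorname{Out}(X_i)$. Hence **$N/F$ is solvable**.

### Step 4. If $L\le G$ and $L/K$ is an abelian chief factor of $H$, then $(\star_K)$ implies $(\star_L)$.

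Fix an outer involution $t$.

Suppose first that $L/K$ is a 2-group. Then $c_L=c_K$ by (F2), so $\delta_L(t)=\delta_K(t)$. By (F3) and Lemma 2.3, $p_L(t)=p_K(t)$. The $L$-orbits on $\Theta_K$ all have the same size, and $|\Theta_K|$ is odd, so $L$ acts trivially on $\Theta_K$. Each member of $\Theta_K$ therefore extends uniquely to $L$, and these extensions form $\Theta_L$ [N, Theorem 8.11]. Thus $s_L(t)=s_K(t)$, and $(\star_L)$ follows.

Now suppose that $W=L/K$ has odd order, and put $m=|W:C_W(t)|$. The group $L\langle t\rangle/K$ has exactly $m$ involutions, all conjugate under $W$. Lemma 2.3 gives
$$p_L(t)=p_K(t)/m.\tag{4}$$

The group $\operatorname{Irr}(W)$ acts on $\mathcal OL$ by $\mu\cdot\sum a_gg=\sum\mu(gK)a_gg$. The sum of the orbit of $c_L$ lies in $\mathcal OK$, so it equals $c_K$. The stabilizer of $c_L$ is an $H$-invariant subgroup of $\operatorname{Irr}(W)$. As $W$ is a chief factor, there are two cases.

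*Case 1: the stabilizer is $\operatorname{Irr}(W)$.* Then $c_L=c_K$, and $\delta_L(t)=\delta_K(t)$. Put $M=c_K\,k[tL]$. Since $|W|$ is odd, $J(kL)=J(kK)kL$. Therefore
$$M/J(kL)M=\bigoplus_{xK\subseteq tL}c_Kk[xK]\big/J(kK)c_Kk[xK].$$
The element $\sigma$ permutes these summands by inverting cosets. The $m$ fixed cosets are conjugate to $tK$. By Lemma 3.2(b), each contributes $s_K(t)$ to the dimension of $\mathsf T(M/J(kL)M)$, and this dimension is $s_L(t)$. So $s_L(t)=m\,s_K(t)$. With (4), this gives $(\star_L)$.

*Case 2: the stabilizer is trivial.* Then $c_K=\sum_\mu\mu\cdot c_L$. So $\dim kLc_L=\dim kKc_K$, and the part of $c_L$ supported on $K$ is $c_K/|W|$. Hence the map $kKc_K\to kLc_L$, $a\mapsto ac_L$, is injective and therefore bijective. It is $H$-equivariant, so $s_L(t)=s_K(t)$.

For $\mu\in\operatorname{Irr}(W)$, consider the sum of the coefficients of $\mu\cdot c_L$ over $C_L(t)$. For the $m$ characters $\mu$ that are trivial on $C_W(t)$, this sum is $\delta_L(t)$. For every other $\mu$, the block $\mu\cdot c_L$ is not fixed by $t$, and the sum is zero by Lemma 3.2(a). Adding over $\mu$ gives $\delta_K(t)=m\,\delta_L(t)$. With (4), this gives $(\star_L)$.

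### Step 5. Conclusion

By Steps 3 and 4, $(\star_N)$ holds. By (3), $\delta_G(t)=\delta_N(t)$. By (3) and (F3), $EN/N$ is a Sylow 2-subgroup of $H/N$.

Since $l=|\Theta_N|$ is odd, $E$ fixes some $V\in\Theta_N$. Let $H_V$ be its stabilizer, and apply Section 5 to $H_V$, $N$ and $V$. By (3), $S$ is the only simple $kG$-module over $V$. By the Clifford correspondence and (C3), $k\tilde G\eta$ has just one simple module. If its dimension is $a$, then
$$\dim S=l\,a\dim V.$$

Thus $\eta$ is a real block of $\tilde G$. Since $1\in\operatorname{supp}(\eta)$, its extended defect groups are the Sylow 2-subgroups of $\tilde H$. Let $x\in H_V$ be an outer involution, and let $\tilde x\in\tilde H$ lie over $xN$. By (C1),
$$\delta_{\tilde G}(\tilde x)=\frac1{|Z|},\qquad p_{\tilde G}(\tilde x)=\frac{f(x,H_V/EN)}{|Z|}.$$
As $|\tilde G:Z|\le|G:N|<|G:Z_0|$, induction applies to $\eta$. It gives
$$f(x,H_V/EN)=1/a\quad\text{for every outer involution }x\in H_V.$$

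Let $l_t$ be the number of members of $\Theta_N\cong H/H_V$ fixed by $t$. Counting in the fibres of $H/EN\to H/H_V$ gives $f(t,H/EN)=l_t/(la)$. Also $s_N(t)=l_t\dim V$. By Lemma 2.3 and $(\star_N)$,
$$s_G\,p_G(t)=l\,a\dim V\cdot p_N(t)\cdot\frac{l_t}{la}=s_N(t)\,p_N(t)=\delta_N(t)=\delta_G(t).$$
This proves Theorem 2.2, and with it Theorem A and Corollary C. ∎
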